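\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Powers and Fibers without Vanishing Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eisenbud and Harris expressed the largest Castelnuovo-Mumford regularity
of a fiber of a finite morphism $X\to\PP^s$ in terms of multiplication
of global sections. Their proof rests on Serre's Vanishing Theorem. We
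prove their theorem, for every coherent sheaf and over every field, with
one application of the Hilbert Basis Theorem in its place.

For the algebraic form of the result, which identifies the constant
$\epsilon$ in the formula $\reg I^t=dt+\epsilon$, even less is needed.
It comes down to the fact that a square matrix has an eigenvalue.
\end{abstract}

\section*{Introduction}

We work with nonempty projective schemes $X$ over a field $F$, and we
put $S=F[x_0,\dots,x_n]$. The regularity $\reg Z$ of a subscheme
$Z\subset\PP^n$ is the Castelnuovo-Mumford regularity of its homogeneous
ideal, with $\reg\PP^n=1$. If $Z$ is a nonempty finite subscheme of
$\PP^n_K$, for a field $K\supset F$, the definition reduces to
\begin{equation}\label{reg}
\reg Z\leq e+1
\quad\Longleftrightarrow\quad
S_e\text{ spans }H^0(\cO_Z(e))\text{ over }K.
\end{equation}
(Both sides fail for $e<0$. For $e\geq0$ the right side says that
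$H^1(\cI_Z(e))=0$, and the conditions on the higher $H^i$ are automatic.)

Suppose that $X\subset\PP^n$ and that $\phi:X\to\PP^s$ is a finite
morphism. By a \emph{fiber} of $\phi$ we mean a nonempty fiber $X_p$
over a closed point $p$, regarded as a subscheme of $\PP^n_{\kappa(p)}$,
where $\kappa(p)$ is the residue field.\footnote{The extension of
scalars is left implicit in \cite{EH}. It is needed when $F$ is not
algebraically closed: the identity map of $\PP^1_{\RR}$ has $\epsilon=0$
in Theorem \ref{powers}, but the point $x_0^2+x_1^2=0$ has regularity 2
over $\RR$.}
Eisenbud and Harris \cite{EH} computed $\max\reg X_p$ from global
sections on $X$. The purpose of this note is to give a simpler proof of
their result, which is Theorem \ref{main} and Corollary \ref{formula}
below.

The best known case is that of a morphism given by forms of degree
$d\geq1$. For $d=1$ this is a linear projection, and the following
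statement is \cite[Theorem 0.1]{EH}.

\begin{theorem}[Eisenbud-Harris]\label{powers}
Let $R$ be the homogeneous coordinate ring of $X\subset\PP^n$, and set
$\gm=R_+$. Suppose that $V\subset S_d$ is a subspace of dimension $s+1$
whose elements have no common zero on $X$. Write $\phi:X\to\PP^s$ for
the morphism it defines, and $I$ for the ideal $VR$. There is a least
integer $\epsilon$ with
$$
\gm^{dt+\epsilon}\subset I^t\qquad\text{for all }t\gg0,
$$
and the largest regularity of a fiber of $\phi$ is $\epsilon+1$.
\end{theorem}

Cutkosky-Herzog-Trung \cite{CHT}, Kodiyalam \cite{K} and Trung-Wang
\cite{TW} showed that the regularity of the powers of a homogeneous
ideal is eventually a linear function. In the setting of Theorem
\ref{powers} that function is $dt+\epsilon$ (see \S\ref{pencils}), so
the theorem explains its constant term.

The proof in \cite{EH} passes from the fibers to a sheaf on $\PP^s$ by
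Nakayama's Lemma, and from the sheaf to global sections by Serre's
Vanishing Theorem \cite{Serre}. The second step carries the weight, since
it depends on the cohomology of projective space. Later work of H\`a
\cite{Ha}, Chardin \cite{Chardin} and Bisui-H\`a-Thomas \cite{BHT}
allows $V$ to have base points, and uses local cohomology of Rees
algebras and spectral sequences. Chardin recovers the formula of
Eisenbud and Harris in this way. Eisenbud and Ulrich \cite{EU} use
local cohomology to say how large $t$ must be.

Starting from (\ref{reg}), we use no higher cohomology, and no
finiteness theorem for global sections. In Section \ref{pencils} we
prove Theorem \ref{powers} by linear algebra. If
$\gm^{dt+e}\not\subset I^t$ for infinitely many $t$, we find the equations
of a fiber of regularity greater than $e+1$ one at a time, each from an
eigenvalue. Section \ref{fibers}, which can be read by itself, proves
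the general theorem and deduces Theorem \ref{powers} again. There we
keep the Nakayama step of \cite{EH}, and replace the vanishing theorem
by the remark that a certain colon module $N:V$ embeds in $N^{s+1}$.

Both devices have antecedents. The module $C$ of Section \ref{pencils}
appears in \cite{EU}. For finitely generated modules, Proposition
\ref{pencil} is a form of the projective Nullstellensatz. The use of a
multiplication map that is eventually bijective occurs in Cartier and
Tate's proof of the main theorem of elimination theory \cite{CT}, and
finding points from eigenvalues of such maps is standard in polynomial
system solving (see Lundqvist \cite{L}). The idea used in Section
\ref{fibers}, of controlling a torsion module through its socle, is
familiar from the proof that local cohomology at a maximal ideal is
Artinian \cite[Chapter 7]{BS}. A different route to Serre's finiteness
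theorem for $H^0$ that avoids cohomology, through the finiteness of
integral closure, is in \cite[Theorem II.5.19]{H}.

\section{Powers and Pencils}\label{pencils}

The following result will produce the fiber of largest regularity.

\begin{proposition}\label{pencil}
Suppose that $F$ is algebraically closed. Let $V\neq0$ be a
finite-dimensional vector space, and let $C=\bigoplus_{t\geq0}C_t$ be a
graded $\Sym V$-module with finite-dimensional components. If $C$ is
infinite-dimensional over $F$, then so is $C/UC$ for some hyperplane
$U\subset V$.
\end{proposition}

\begin{proof}
Choose $U$ maximal among the proper subspaces of $V$ for which $D=C/UC$
is infinite-dimensional. Suppose that $y,z\in V$ are independent modulo
$U$. By maximality, each nonzero linear combination of $y$ and $z$ maps
$D_t$ onto $D_{t+1}$ for large $t$. Since $y$ does so, there is a $t_0$
such that for $t\geq t_0$ the spaces $D_t$ have the same positive
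dimension and $y:D_t\to D_{t+1}$ is bijective.

Let $u$ be an eigenvector of $y^{-1}z:D_{t_0}\to D_{t_0}$, with
eigenvalue $\lambda$. Then $z-\lambda y$ kills the nonzero elements
$u,yu,y^2u,\dots$. Thus $z-\lambda y:D_t\to D_{t+1}$ is not surjective
for any $t\geq t_0$, a contradiction. Hence $U$ is a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Passing to the algebraic closure of $F$ changes neither the inclusions
nor the regularities of the fibers, so we may assume that $F$ is
algebraically closed. For $e<0$ and large $t$ the inclusion
$\gm^{dt+e}\subset I^t$ fails by degree. Fix $e\geq0$, and consider the
graded $\Sym V$-module $C$ with components
$$
C_t=(R/I^t)_{dt+e}=R_{dt+e}/V^tR_e .
$$
The inclusion holds for all $t\gg0$ if and only if $C$ is
finite-dimensional. Since $R/I$ has finite length, we have
$R_{k+d}=VR_k$ for large $k$. Thus $C=0$ for large $e$, and $\epsilon$
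exists.

The closed points of $\PP^s$ correspond to the hyperplanes $U\subset V$,
and the preimage of such a point is $Z=\Proj A$, where $A=R/UR$.
Choosing $y\in V\setminus U$, we have
$$
(C/UC)_t=A_{dt+e}/y^tA_e .
$$
As $y$ has no zero on $Z$, the space $H^0(\cO_Z(e))$ is $A[1/y]_e$,
which is the direct limit of
$$
A_e\xrightarrow{\ y\ }A_{d+e}\xrightarrow{\ y\ }A_{2d+e}
\xrightarrow{\ y\ }\cdots .
$$
These maps of finite-dimensional spaces are eventually surjective,
because $A/yA=R/I$, and so they are eventually bijective. In particular
$Z$ is finite, and for large $t$ division by $y^t$ identifies $(C/UC)_t$
with the cokernel of $S_e\to H^0(\cO_Z(e))$.

By Proposition \ref{pencil} and its trivial converse, $C$ is
finite-dimensional exactly when all these cokernels vanish. By
(\ref{reg}), this means that every fiber has regularity at most $e+1$.
\end{proof}

We remark that the proof, applied with $e=\epsilon-1$, gives
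$(R/I^t)_{dt+\epsilon-1}\neq0$ for every large $t$. (When $\epsilon=0$
this is clear by degree.) Thus $\reg R/I^t=dt+\epsilon-1$ for $t\gg0$.
Once this number exceeds $\reg R$, the exact sequence
$0\to I^t\to R\to R/I^t\to0$ gives $\reg I^t=dt+\epsilon$.

\section{Sections and Fibers}\label{fibers}

We come now to the general statement, \cite[Theorem 2.1]{EH}, in which
both the finite morphism and the sheaf are arbitrary.

\begin{theorem}[Eisenbud-Harris]\label{main}
Let $\phi:X\to\PP^s$ be a finite morphism. Set
$\cL=\phi^*\cO_{\PP^s}(1)$, and let $V\subset H^0(\cL)$ be the span of
the pullbacks of the coordinates $y_0,\dots,y_s$. For a coherent sheaf
$M$ on $X$ and a subspace $W\subset H^0(M)$, these conditions are
equivalent:
\begin{enumerate}
\item Multiplication $\Sym_t(V)\otimes W\to H^0(\cL^t\otimes M)$ is
onto for all $t\gg0$.
\item $W$ spans the $\kappa(p)$-vector space $H^0(M|_{X_p})$ for each
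closed point $p\in\PP^s$.
\item Evaluation $W\otimes\cO_{\PP^s}\to\phi_*M$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T=F[y_0,\dots,y_s]$, and consider the graded $T$-modules
$$
\Gamma=\bigoplus_{t\in\ZZ}H^0(\cL^t\otimes M),
\qquad N=TW\subset\Gamma .
$$
Condition 1 says that $N_t=\Gamma_t$ for $t\gg0$. Because $\phi$ is
finite, the open set $X_i\subset X$ where $y_i\neq0$ is affine, and
$M_i=H^0(X_i,M)$ is a finitely generated module over
$B_i=F[y_0/y_i,\dots,y_s/y_i]$. Condition 3 says that $M_i=B_iW$ for all
$i$.

\smallskip
$2\Leftrightarrow3$:\ \ Condition 2 says that $M_i=B_iW+\gp M_i$ for all
$i$ and all maximal ideals $\gp\subset B_i$. This is equivalent to 3,
since $M_i/B_iW$, if nonzero, has a simple quotient $B_i/\gp$.

\smallskip
$1\Rightarrow3$:\ \ Inverting $y_i$ in $\Gamma$ gives the sections over
$X_i$; that is,
$$
\Gamma[1/y_i]=\bigoplus_{t\in\ZZ}y_i^tM_i .
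$$
This is the usual clearing of denominators \cite[Lemma II.5.14]{H}: the
corresponding statement holds on each of the affine sets $X_j$ and
$X_j\cap X_k$, the sheaf axiom presents $\Gamma$ as a kernel, and
localization preserves kernels. The submodule $N[1/y_i]$ is
$\bigoplus_t y_i^tB_iW$. Thus condition 3 is equivalent to the statement
\begin{equation}\label{torsion}
\text{every element of $\Gamma/N$ is killed by a power of each $y_i$,}
\end{equation}
which plainly follows from 1.

\smallskip
$3\Rightarrow1$:\ \ Finitely many elements of $W$ generate all the
$M_i$, so we may assume that $W$ is finite-dimensional. Consider the
graded module
$$
N'=(N:_\Gamma V)=\{\sigma\in\Gamma\mid y_i\sigma\in N\text{ for all }i\}.
$$
Since the $X_i$ cover $X$, the map
$\sigma\mapsto(y_0\sigma,\dots,y_s\sigma)$ embeds $N'$ in $N^{s+1}$. By
the Hilbert Basis Theorem $N'$ is finitely generated, say in degrees at
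most $t_0$. Hence
$$
N'_t=\sum_i y_iN'_{t-1}\subset N_t\qquad\text{for }t>t_0 .
$$
Suppose that $\sigma\in\Gamma_t\setminus N_t$ with $t>t_0$. By
(\ref{torsion}) there is a monomial $m\in T$, possibly 1, of greatest
degree such that $m\sigma\notin N$. Then $m\sigma$ is an element of $N'$
of degree greater than $t_0$, so it lies in $N$, a contradiction.
\end{proof}

\begin{corollary}[Eisenbud-Harris]\label{formula}
With $\phi$, $\cL$ and $V$ as in Theorem \ref{main}, suppose that
$X\subset\PP^n$. The largest regularity of a fiber of $\phi$ is
$\epsilon+1$, where $\epsilon$ is the least integer $e$ for which
$$
S_e\otimes\Sym_t(V)\to H^0(\cL^t(e))
$$
is onto for all $t\gg0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $M=\cO_X(e)$, taking for $W$ the image of
$S_e$. Condition 1 is the surjectivity in question, and by (\ref{reg})
condition 2 says that every fiber has regularity at most $e+1$. The
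largest regularity exists because the fibers have bounded degree, and
the regularity of a finite scheme is at most its degree.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{powers}]
Theorem \ref{main}, applied to the inclusion $X\subset\PP^n$ with
$M=\cO_X$ and $W=F\cdot1$, shows that $R_k=H^0(\cO_X(k))$ for $k\gg0$.
Since $R/I$ has finite length, $R$ is a finite $\Sym V$-module, so
$\phi$ is finite, with $\cL=\cO_X(d)$. For large $t$ the map in
Corollary \ref{formula} therefore has target $R_{dt+e}$ and image
$(I^t)_{dt+e}$. It is onto exactly when $\gm^{dt+e}\subset I^t$.
\end{proof}

\end{document}
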